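\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newcommand{\e}{\epsilon}

\title{Patient Q-Learning Agents Collude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nisan and Zerah proved that a broad class of learning agents cannot collude in a Bertrand duopoly. For Q-learning, which does collude in the simulations of Calvano et al., the strongest global theorem also predicts competition: Xu and Zhao showed that memoryless Q-learners end at the Nash price as exploration vanishes. We prove that independent memoryless Q-learners collude when they are patient enough relative to their exploration. We analyze the exact stochastic process, with any constant learning rate in $(0,1)$. With the market, initial table and exploration schedule of Calvano et al., the probability that both sellers lock in more than $79\%$ of the monopoly gain tends to one. In every symmetric Logit duopoly with an outside option, suitable initial tables bring them arbitrarily close to monopoly profits. With exploration that never stops, in the benchmark market and in the classical Bertrand market, they hold supra-competitive profit estimates almost all the time and do not settle at competitive prices, whatever their initial tables. Thus the limits of vanishing exploration and of growing patience do not commute.
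\end{abstract}

\section{Introduction}

Sellers increasingly leave their prices to learning algorithms. Calvano et al.~\cite{CCDP} simulated two such sellers, each running Q-learning \cite{WD} in a duopoly with Logit demand, and found that they settle far above the competitive price. Later simulations showed that this happens even when the algorithms have no memory of past prices \cite{AFP,L}, as had been observed for quantity competition in \cite{WK}.

Theory has been much better at saying who does \emph{not} collude. Nisan and Zerah \cite{NZ} proved that all Domination-Avoiding agents converge to competitive prices in this market. They left open the inverse question: which properties of an algorithm produce collusion? In particular, can one prove that Q-learners reach it?

Most positive results for Q-learning show that collusion is \emph{possible}. They require tables that start near a collusive equilibrium \cite{AMPP}, tables that satisfy suitable inequalities when exploration ends \cite{CGL}, or self-play in the Prisoner's Dilemma \cite{BDCG}. Others study an approximation of the process, such as a fluid limit \cite{BM}, a phase of pure exploration followed by a phase of none \cite{L}, or a heuristic stability criterion \cite{MS}. Global selection of cooperation is known for Boltzmann exploration in some Prisoner's Dilemmas \cite{D}, and for a different learning rule based on hypothesis testing \cite{WW}.

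For $\e$-greedy Q-learning with many prices, the global result points the other way. Xu and Zhao \cite{XZ} fix the discount factor $\delta$ and let the exploration rate $\e$ tend to zero. For memoryless agents with finite-precision tables, in a class of games that includes classical Bertrand competition, they prove that only the Nash price survives. They conclude that the collusion seen in simulations reflects insufficient learning.

We show that this conclusion is reversed when the agents are patient. To our knowledge, ours are the first theorems in which two independent $\e$-greedy Q-learners with many prices are shown to reach collusion with high probability, without approximating the process. As in \cite{NZ}, collusion here means supra-competitive pricing.

\subsection*{Aspirations and Admissible Levels}

Two sellers choose from prices $1,\dots,n$, listed in increasing order. A seller who posts $a$ against $b$ earns $u(a,b)$, which is nondecreasing in $b$. We rescale payoffs to lie in $(0,1)$. Seller $i$ keeps a table $Q_i$. In period $t$, independently of its rival, it \emph{explores} with probability $\e_t$ by drawing a uniform price. Otherwise it posts its \emph{greedy} price, the lowest maximizer of $Q_i$. After posting $a$ against $b$ it sets
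\[
Q_i(a)\leftarrow(1-\alpha)Q_i(a)+\alpha\big(u(a,b)+\delta\max_c Q_i(c)\big),
\]
where $\alpha\in(0,1)$ is fixed throughout.

We call $\rho_i=(1-\delta)\max_cQ_i(c)$ the \emph{aspiration} of seller $i$. It is the profit per period that the seller expects. The value of the greedy price rises exactly when it earns more than $\rho_i$, and for $\delta$ near one $\rho_i$ moves slowly. The analogy with aspiration learning appears in \cite{BM,C}. That slow aspirations favor cooperation goes back to \cite{KMRV}, and Lambin \cite{L} identified the level reached under pure exploration as a driver of high prices.

The obstacle to turning this analogy into a proof is that one seller may profit from the other's dissatisfaction. Let $v(a)=\max_bu(b,a)$ be the best profit available against $a$. A seller with aspiration $x>v(a)$ is disappointed by every reply to $a$, and so it cycles through all prices. We say that it \emph{dithers}. We will see that the seller who posts $a$ then earns on average
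\[
w(a,x)=\sum_b\frac{u(a,b)}{x-u(b,a)}\Big/\sum_b\frac1{x-u(b,a)} .
\]
Let $R=u(a^*,a^*)=\max_au(a,a)$ be the best symmetric profit.

\begin{definition}[Admissible and Robust Levels]
Let $r<R$ differ from every payoff. A price $a$ is \emph{hard} if $v(a)<r$, and \emph{soft} otherwise. The level $r$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] for every soft $b$ there is a hard $a$ with $u(a,b)>r$;
\item[(A2)] $u(a,b)<r$ whenever $a$ is soft and $b$ is a best reply to $a$;
\item[(A3)] $w(a,r)<r$ for every hard $a$.
\end{itemize}
It is \emph{robust} if in addition some price $a^\circ$ has $v(a^\circ)<R$ and $w(a^\circ,x)>r$ for all $x\ge R$.
\end{definition}

The first two conditions describe undercutting. The third says that a seller cannot earn $r$ by exploiting a rival who also aspires to $r$. Robustness says that it can earn $r$ by exploiting a rival who aspires to $R$ or more.

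Our first theorem concerns the exploration schedule of \cite{CCDP}.

\begin{theorem}\label{t:decay}
Let $r$ be admissible and $\eta>0$. Let $\e_t=e^{-\beta t}$, with $\beta>0$ small enough and $e^{-1/\sqrt\beta}\le1-\delta\le\beta^2$. Suppose that both initial tables have maximum $r/(1-\delta)$ and entries at least $\min u/(1-\delta)$. Then with probability at least $1-\eta$ the sellers eventually post one pair of prices forever, and at this pair each earns more than $r$.
\end{theorem}

One might suspect that this is an effect of the initial table, or of exploration ending too soon. Our second theorem removes both.

\begin{theorem}\label{t:const}
Let $r$ be robust. There is a constant $C$ such that for every $\eta>0$, every small enough constant exploration rate $\e$, every $\delta<1$ with $1-\delta\le\e^{C\log(1/\e)}$, and all initial tables, the following hold almost surely.
\begin{itemize}
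\item[(a)] The upper long-run frequency of periods with $\min(\rho_1,\rho_2)<r$ is at most $\eta$.
\item[(b)] Let $a_t$ and $u_t$ be either seller's price and profit in period $t$, and let $\#_T(b)$ count its postings of $b$ up to time $T$. For all prices $b,b'$,
\[
\limsup_{T\to\infty}\frac1T\Big(\sum_{t\le T:\,a_t=b}(r-u_t)-2\,\#_T(b')\Big)\le\eta .
\]
\end{itemize}
\end{theorem}

Part (b) turns the high aspirations into a statement about prices. Summing over $b$, a seller whose average profit falls short of $r$ by $d$ posts \emph{every} price with frequency at least about $d/(2n)$. So play cannot concentrate on a set of competitive prices.

We verify the hypotheses in three settings, quoting profits before rescaling.

\paragraph{The Benchmark Market} This is the Logit duopoly of \cite{CCDP}, with their grid of 15 prices. Each seller earns $0.2229$ at the Nash price and $0.3375$ at the monopoly price. Their \emph{standard table} sets $Q_i(a)=\frac1{n(1-\delta)}\sum_bu(a,b)$, and its aspiration is $r_0=0.3139$.

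\paragraph{General Logit Markets} These are the symmetric Logit duopolies with an outside option, on $n$ equally spaced prices from the Nash price to the monopoly price.

\paragraph{The Classical Bertrand Market} Prices are $2/m,3/m,\dots,1$. The lower price sells one unit at zero cost, and a tie splits the sale. This game belongs to the class of \cite{XZ}.

\begin{theorem}\label{t:markets}
\begin{itemize}
\item[(i)] In the benchmark market, $r_0$ is admissible and $0.29$ is robust.
\item[(ii)] In every general Logit market there is $r_1<R$ such that, for all large $n$, every level in $(r_1,R)$ that is not a payoff is admissible.
\item[(iii)] In the classical market, every irrational $r\in(0,\frac12)$ is admissible for large $m$, and is robust for large $m$ if $r<0.182$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:lock}
In the regime of Theorem~\ref{t:decay}, in the benchmark market with the standard table, the probability that each seller ends with more than $79\%$ of the gap between Nash and monopoly profit tends to one. In general Logit markets and in the classical market, fine grids and suitable initial tables give any fraction below $100\%$.
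\end{corollary}

\begin{corollary}\label{c:bertrand}
In the regime of Theorem~\ref{t:const}, in the classical market with large $m$ and from any initial tables, a seller's price is at most $x<0.18$ with upper long-run frequency at most $2x/(0.18-x)+\eta$.
\end{corollary}

So for small $\e$ the Nash price $2/m$ has frequency $O(1/m)$. When the limits are taken in the order of \cite{XZ}, its frequency tends to one.

Nisan and Zerah suggested that Q-learners collude because they learn that a price cut leads to a bad state. Our agents have a single state, so they can neither punish nor foresee punishment. Patience acts through another channel. A seller who earns more than it expects keeps raising the value of its current price, and occasional experiments cannot raise the value of undercutting fast enough to catch up.

Our results have three limits. The simulations of \cite{CCDP} use one period of memory, which we do not treat. Our theorems are asymptotic and say nothing about their value $\delta=0.95$. Finally, Theorem~\ref{t:const} does not claim that realized profits reach $r$.

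\section{Preliminaries and Notations}

\subsection{Q-Learning -- Alternative Description}

Write $h=1-\delta$. The range $0\le Q_i\le1/h$ is invariant, and we work inside it. With constant exploration it is entered almost surely. Indeed, let $D$ be the sup-distance of a table from $[\min u/h,\max u/h]^n$. An update leaves the updated entry within $(1-\alpha h)D$ of that interval, and every entry is updated infinitely often.

Let $q_i=Q_i/\alpha$, with maximum $M_i$ and minimum $f_i$, the \emph{floor}. The \emph{gap} of a price is $g_i(a)=M_i-q_i(a)$. The \emph{span} is $s_i=M_i-f_i$. The \emph{lead} $\ell_i$ is $M_i$ minus the second-largest entry, and the \emph{depth} is $s_i-\ell_i$. Then $\rho_i=\alpha hM_i$, and posting $a$ for profit $u$ gives
\begin{equation}\label{e:up}
q_i(a)\leftarrow q_i(a)+u-\rho_i+\alpha g_i(a)=M_i-(1-\alpha)g_i(a)+u-\rho_i .
\end{equation}
Since $|u-\rho_i|<1$, the following hold in every period.
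\begin{itemize}
\item[(B1)] $M_i$ moves by at most $1$ and $\rho_i$ by at most $h$. Every gap grows by at most $1$, and the gap $g$ of the posted price becomes at most $(1-\alpha)g+1$.
\item[(B2)] The floor falls by at most $1$, and only if $s_i<1/\alpha$. The new span is at least $(1-\alpha)s_i-1$.
\item[(B3)] A greedy step adds $u-\rho_i$ to the top entry. It does not raise the second-largest entry, and it leaves the depth at most $\max(\text{old depth},1)$. If it changes the greedy price, the new lead is at most $1$.
\end{itemize}

\subsection{Constants}

Fix an admissible $r$. Choose $\gamma>0$ such that every payoff is at distance at least $8\gamma$ from $r$, and $w(a,x)\le r-4\gamma$ for hard $a$ and $|x-r|\le2\gamma$. If $r$ is robust, require also that $v(a^\circ)\le R-6\gamma$ and $w(a^\circ,x)\ge r+4\gamma$ for $x\in[R-4\gamma,1]$. Let $\Delta$ be the least positive difference between payoffs, and let $\gamma_1=\gamma\Delta/(6n)$.

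Constants in $O(\cdot)$ depend only on the game, $r$ and $\alpha$. We take $\e$ small and $h\le\e^4$, and we write
\[
L=\log(1/\e),\quad K=\lceil1/\e\rceil,\quad S=\e^{-3},\quad c_0=\frac1{20\log(1/(1-\alpha))},\quad\kappa=\frac{c_0}8 .
\]
Over $\e^{-2}$ periods an aspiration moves by at most $\e^2$, which changes a sum of that many increments by at most $1$. The two sellers are called $i$ and $j$.

\subsection{Prescribing the Exploration}

A period is \emph{calm} if nobody explores. A run of $O(L/\e)$ calm periods has probability $\e^{O(1)}$. A period is \emph{forced} if we prescribe for each seller either greedy play or a particular draw. This has conditional probability at least $(\e/n)^2$. Two consequences of \eqref{e:up} and (B1) will be used repeatedly.
\begin{itemize}
\item[(F1)] If $u(a,b)\ge\rho_i+c$ for a constant $c>0$ and $g_i(a)\le D$, then forcing $(a,b)$ for $O(\log(2+D))$ periods makes $a$ greedy for $i$. Its other entries are unchanged, and each further period adds at least $c$ to its lead.
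\item[(F2)] Forcing $j$ through all prices $k$ times takes its span from $s$ to at most $(1-\alpha)^ks+n/\alpha$.
\end{itemize}
A block of $B$ periods is \emph{full} if each seller draws each price in it. By (B1), a full block takes a span $s$ to at most $(1-\alpha)s+B$, and any block takes it to at most $s+B$.

\section{Satisfied Agents Lock In}\label{s:lock}

We first justify the formula for $w$.

\begin{lemma}[Dithering]\label{l:dither}
Suppose that for $t\le\e^{-2}$ periods one seller posts $a$ and the other plays greedily, starting with span $s$ and aspiration $x\ge v(a)+\gamma_1/2$. Then this span stays at most $\max(s,1)$, and is at most $1$ after $O(s+1)$ periods. The total profit of the seller posting $a$ is $t\,w(a,x)+O(s+1)$.
\end{lemma}

A seller can thus be satisfied for a long time in two ways: together with its rival, or at the expense of a dithering rival.

\begin{definition}[Locks]
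Let $\phi\in(0,\frac12]$ and $\mu=\e^{1-\phi}$, and let $a,b$ be the greedy prices of $i,j$. The tables form a \emph{$\phi$-lock for $i$} in either of two cases:
\begin{itemize}
\item \emph{mutual:} $u(a,b)\ge\rho_i+2\mu$ and $u(b,a)\ge\rho_j+2\mu$;
\item \emph{one-sided:} $w(a,\rho_j)\ge\rho_i+2\mu$, $\ v(a)\le\rho_j-\gamma_1$, $\ s_j\le1$ and $\ell_i\ge\sqrt L$.
\end{itemize}
\end{definition}

For fixed $\phi$, divide the time after a lock into blocks of $W=\lceil\e^{-1+\phi/2}\rceil$ periods. A block is \emph{quiet} if at most $k=\lfloor\phi L/(8\log\frac1{1-\alpha})\rfloor$ of its periods are not calm.

\begin{lemma}[Locks Last]\label{l:lock}
If the exploration rates are at most $\e$, a block fails to be quiet with probability at most $e^{-c_0\phi^2L^2}$. Start from a $\phi$-lock for $i$. Suppose that the first block is calm, that the later blocks are quiet, and that the inequalities on aspirations persist with $\mu,\gamma_1/2$ in place of $2\mu,\gamma_1$. Then $i$ keeps its greedy price, and $M_i(t)\ge M_i(0)+\mu t/2-2W$.
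\end{lemma}

The next lemma is the core of the paper. A seller whose floor is in danger of falling has a chance of reaching a lock that is far larger than the chance that this lock breaks.

\begin{lemma}[Escape]\label{l:escape}
Fix a constant $G$. Suppose that $s_i\le G$, $s_j\le S$ and $|\rho_i-r|\le\gamma$. Suppose also that either $|\rho_j-r|\le\gamma$, or $r$ is robust and $\rho_j\ge r-\gamma$. Then for some $\phi$ in a fixed three-element subset of $(0,\frac12]$, with constant exploration rate $\e$, a $\phi$-lock for $i$ is reached within $\e^{-2}$ periods with probability at least $e^{-\kappa\phi^2L^2}$.
\end{lemma}

The proofs are deferred to Appendix~\ref{a:lock}. The difficulty in Lemma~\ref{l:escape} is that forcing $j$'s table into shape takes order $L$ periods, which is too unlikely. We instead let $j$ explore at its natural rate, but only while $M_j$ is near its running minimum. Conditions (A1) and (A3) ensure that such moments are frequent, unless $i$ gets an opportunity to undercut.

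\section{Convergence to Collusive Prices}\label{s:conv}

For Theorem~\ref{t:decay}, aspirations barely move before exploration ends. As $\e_t$ decays it passes through a range where locks are found many times faster than $\e_t$ changes, yet are too stable to break in the time that remains. By (A3) these locks are mutual.

For Theorem~\ref{t:const}, aspirations do move and locks eventually end. We compare the probabilities of two rare transitions, in the manner of Freidlin and Wentzell \cite{FW}. Let $r$ be robust and put
\[
N=e^{\kappa L^2/3},\qquad h\le N^{-6},\qquad\zeta=\gamma/3,\qquad Z=\lfloor\zeta/h\rfloor .
\]
Divide time into \emph{windows} of $Z$ periods. An aspiration moves by at most $\zeta$ in a window. Call a window \emph{good} if $\min(\rho_1,\rho_2)\ge r+\zeta$ at its start.

\begin{lemma}[Falling is Hard]\label{l:fall}
A good window is followed by a good window with conditional probability at least $1-4e^{-Z/N^4}$.
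\end{lemma}

\begin{lemma}[Recovering is Easier]\label{l:rise}
From any tables, a good window starts within $K$ windows with probability at least $e^{-Z/N^5}$.
\end{lemma}

The proofs of both lemmas and both theorems are deferred to Appendix~\ref{a:conv}.

\section{Standard Markets Have Admissible Levels}\label{s:markets}

Only (A3) requires real work. In the classical market, a hard price earns little more than $r$ when it wins, and a dithering rival often undercuts it. In a general Logit market, (A3) near $r=R$ follows from an integral that vanishes exactly at the monopoly profit. The benchmark market is a finite calculation. The proofs of Theorem~\ref{t:markets} and of the corollaries are deferred to Appendix~\ref{a:markets}.

\section{Conclusion and Future Work}

Patience alone makes memoryless Q-learners collude. With decaying exploration they lock in high prices, and with perpetual exploration they do not return to competition. In particular, additional training time does not by itself remove the problem.

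The main open question is the corresponding theorem with one period of memory. There a seller can steer a dithering rival with rewards, and we do not know a substitute for (A3). It would also be valuable to locate the boundary between our regime and that of \cite{XZ}, and to determine the realized long-run profit under constant exploration.

\begin{thebibliography}{99}
\bibitem{CCDP} E. Calvano, G. Calzolari, V. Denicol\`o, S. Pastorello. Artificial intelligence, algorithmic pricing, and collusion. \emph{American Economic Review} 110(10), 2020.
\bibitem{WD} C. Watkins, P. Dayan. Q-learning. \emph{Machine Learning} 8, 1992.
\bibitem{AFP} J. Asker, C. Fershtman, A. Pakes. The impact of artificial intelligence design on pricing. \emph{Journal of Economics \& Management Strategy} 33(2), 2024.
\bibitem{L} X. Lambin. Less than meets the eye: simultaneous experiments as a source of algorithmic seeming collusion. Working paper, 2024.
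\bibitem{WK} L. Waltman, U. Kaymak. Q-learning agents in a Cournot oligopoly model. \emph{Journal of Economic Dynamics and Control} 32(10), 2008.
\bibitem{NZ} N. Nisan, E. Zerah. Domination-avoiding learning agents cannot collude. arXiv:2606.01275.
\bibitem{AMPP} G. Askenazi-Golan, D. Mergoni Cecchelli, E. Plumb, C. Possnig. The bounds of algorithmic collusion: Q-learning, gradient learning, and the folk theorem. arXiv:2411.12725.
\bibitem{CGL} C. Chica, Y. Guo, G. Lerman. Learning to charge more: how Q-learning firms lock in supracompetitive prices. arXiv:2505.22909.
\bibitem{BDCG} Q. Bertrand, J. Duque, E. Calvano, G. Gidel. Self-play Q-learners can provably collude in the iterated prisoner's dilemma. ICML 2025.
\bibitem{BM} M. Banchio, G. Mantegazza. Artificial intelligence and spontaneous collusion. arXiv:2202.05946.
\bibitem{MS} J. Meylahn, M. Sch\"afer. Equilibrium stability as a driver of cooperation among Q-learners. arXiv:2607.13607.
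\bibitem{D} A. Dolgopolov. Reinforcement learning in a prisoner's dilemma. \emph{Games and Economic Behavior} 144, 2024.
\bibitem{WW} H. Wang, M. Wu. How learning selects equilibria and when it leads to collusion. arXiv:2610.36306.
\bibitem{XZ} Z. Xu, W. Zhao. Memoryless algorithmic collusion: sure to fail, slow to fall. arXiv:2409.01147, version of August 2026.
\bibitem{C} O. Compte. Learned collusion. arXiv:2304.12647.
\bibitem{KMRV} R. Karandikar, D. Mookherjee, D. Ray, F. Vega-Redondo. Evolving aspirations and cooperation. \emph{Journal of Economic Theory} 80(2), 1998.
\bibitem{FW} M. Freidlin, A. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, third edition, 2012.
\end{thebibliography}

\appendix

\section{Deferred Proofs from Section~\ref{s:lock}}\label{a:lock}

\subsection{Dithering and Locks}

\begin{proof}[Proof of Lemma~\ref{l:dither}]
Each period lowers the dithering seller's top entry by between $\gamma_1/3$ and $1$, so its span never exceeds $\max(s,1)$. While the span exceeds $1$ the floor is fixed, and the sum of the heights above the floor falls by at least $\gamma_1/3$ per period. This can last only $O(s+1)$ periods.

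If $b$ is posted $t_b$ times, its entry falls by $t_b(x-u(b,a))+O(1)$. All entries fall by a common amount $D$, up to $O(s+1)$. Hence $t_b=D/(x-u(b,a))+O(s+1)$. Summing over $b$ determines $D$ from $t$, and gives $\sum_bt_bu(a,b)=t\,w(a,x)+O(s+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lock}]
A block fails to be quiet with probability at most $(2\e W)^{k+1}\le e^{-c_0\phi^2L^2}$. Note that $\mu W\ge\e^{-\phi/2}$ and $(1-\alpha)^k\ge\e^{\phi/8}$.

Call $i$ a holder, and call $j$ one too if the lock is mutual. We show by induction that at the end of each block every holder has lead at least $\e^{-\phi/4}$, and that $s_j\le k+1$ in the one-sided case. This is clear for the first block, using Lemma~\ref{l:dither} in the one-sided case.

Consider a later block. A period that is not calm takes a holder's lead $\ell$ to at least $(1-\alpha)\ell-1$, and raises $s_j$ by at most $1$. A calm stretch of $t$ periods raises a holder's top entry by at least $\mu t-O(k)$. In the one-sided case this follows from Lemma~\ref{l:dither}, because $s_j\le2k+1$. So leads stay above $\e^{-\phi/8}-O(k^2)$, and no holder changes its greedy price.

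Some calm stretch has length at least $(W-k)/(k+1)$. Hence the final lead is at least
\[
\e^{\phi/8}\mu\frac{W-k}{k+1}-O(k^2)\ge\e^{-\phi/4}.
\]
In the one-sided case this stretch also brings $s_j$ down to $1$, so the block ends with $s_j\le k+1$. Finally, each block raises $M_i$ by at least $\mu W-O(k^2)\ge\mu W/2$, and an incomplete block lowers it by at most $W$.
\end{proof}

\subsection{Reaching a Lock}

Define the \emph{target} of $i$ as $a^\dagger=a^*$ if $\rho_j\le R-3\gamma$, and as $a^\dagger=a^\circ$ otherwise. The second case will arise only for robust $r$. The target is fixed at the start of each construction, and the constants leave room for aspirations to move by $\gamma/3$ afterwards.

\begin{lemma}\label{l:enter}
Suppose that $\rho_i\le r+2\gamma$, and that $g_i(a^\dagger)$ and $s_j$ are at most $D$, where $2\le D\le1/(\alpha h)$. Then $O(\log D+\sqrt L)$ forced periods produce a $\frac12$-lock for $i$ with greedy price $a^\dagger$. It is mutual, at $(a^*,a^*)$, if the target is $a^*$.
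\end{lemma}

\begin{proof}
If the target is $a^*$, apply (F1) to both sellers. Otherwise let $i$ post $a^\circ$ throughout. First apply (F2) until $s_j=O(1)$. Next choose $b$ with $u(a^\circ,b)\ge r+4\gamma$, which exists because $w$ is an average, and apply (F1) until $\ell_i\ge2\sqrt L$. Meanwhile $M_j$ cannot rise, since $v(a^\circ)<\rho_j$, so $s_j$ stays $O(1)$ by (B1). Finally, $O(1)$ calm periods give $s_j\le1$ by Lemma~\ref{l:dither}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:escape}]
We use constants $0<\theta_1<\theta_2<\frac12$, chosen in Step 5. We prescribe the exploration for a total of $O(L/\e)$ periods, so aspirations move by at most $\e^2$. Define two kinds of states.
\begin{itemize}
\item \emph{Reduced:} $s_j=O(1)$, the depth of $i$ is $O(1)$, and $\ell_i=O(L/\e)$.
\item \emph{Ready:} $g_i(a^\dagger)$ and $s_j$ are at most $\e^{-2\theta_2}$.
\end{itemize}

\paragraph{Step 0: Undercutting.}
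\emph{Suppose that $s_i=O(1)$, that $j$'s greedy price $b$ is soft, that its lead $\ell$ satisfies $L\le\ell=O(L/\e)$, and that its depth is $O(\ell)$. Then with probability $\e^{O(1)}$ we reach a reduced state in which $i$'s greedy price is hard.}

Take a hard $a$ with $u(a,b)>r$, by (A1), and make it greedy for $i$ in $O(1)$ periods by (F1). In each calm period that follows, $i$'s lead grows by at least $\gamma$ and $j$'s lead falls by between $\gamma$ and $1$. Continue until $\ell_j\le1$. Then $\ell_i\ge\gamma\ell/2$ and $s_j=O(\ell)$. With $i$ playing greedily, (F2) gives $s_j\le c\ell$ in $O(1)$ periods, for any chosen constant $c>0$. By Lemma~\ref{l:dither}, a further $O(c\ell)$ calm periods give $s_j\le1$. For small $c$ these periods do not exhaust $i$'s lead.

\paragraph{Step 1: Shrinking the rival's table.}
Seller $i$ plays greedily throughout this step, so its depth stays $O(1)$ by (B3). We proceed in rounds. At the start of a round, let $\Gamma$ be the sum of $j$'s gaps, let $c$ be a price with the largest gap, and let $\bar H=\alpha\Gamma/(4n^2)$. Let the \emph{height} $H$ be $M_j$ minus its minimum so far in the round. A period is \emph{open} if $H\le\bar H$ at its start, and \emph{closed} otherwise.

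We prescribe that the first exploration of the round occurs in one of its first $K$ open periods, is made by $j$ alone, and draws $c$. This ends the round. We stop at the start of any period in which one of the following holds, where $a,b$ are the greedy prices of $i,j$:
\begin{itemize}
\item[(i)] $u(a,b)>r$ and $u(b,a)\ge\rho_j+2\e^{1-\theta_1}$;
\item[(ii)] $b$ is soft, $H>\bar H/2$ and $\ell_i\le2$;
\item[(iii)] a round is starting and $\Gamma\le\e^{-2\theta_1}$.
\end{itemize}

Within a round, $j$'s second-largest entry does not rise, so $\ell_j\ge H$. Also, each of $j$'s gaps is at most its initial value plus $H+1$. For a price not yet posted in the round this is immediate. A price that has been posted was left at most $1$ below an earlier value of $M_j$. Therefore the next round starts with
\[
\Gamma'\le\Gamma-\alpha\Gamma/n+n(\bar H+2)\le\big(1-\tfrac\alpha{2n}\big)\Gamma .
\]
So there are $O(L)$ rounds and $O(L/\e)$ open periods. We now bound the closed periods.

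\emph{Before we stop, every closed period has $u(a,b)<r$.} Otherwise let $t$ be the first exception. Then $b$ is soft. Let $t'\le t$ be the first period of the current stretch of this round with greedy pair $(a,b)$. The periods in $[t',t)$ are open, so there are at most $K$ of them. In each, $M_j$ rose by less than $2\e^{1-\theta_1}$, because (i) failed. Since $\Gamma>\e^{-2\theta_1}$, we get $H(t')>\bar H-O(\e^{-\theta_1})>\bar H/2$. So $t'$ does not start a round, and $\ell_j(t')>1$. By (B3) it was $i$ whose greedy price had just changed, and $\ell_i(t')\le1$. Thus (ii) held at $t'$, a contradiction.

It follows that $\max(\ell_i,1)$ never rises in a closed period, and falls by at least $\gamma$ in a closed period with $\ell_i>2$. It rises by at most $1$ in an open period. So there are $O(L/\e)$ closed periods with $\ell_i>2$.

Now consider a maximal run of closed periods. Seller $j$ posts a single price $b$ in it, and $H\le\bar H+1$ at its start. The run consists of $t_1$ periods with $\ell_i>2$, followed by $t_2$ periods with $\ell_i\le2$. If $b$ is soft then $t_2=0$, by (ii). If $b$ is hard, then $i$ dithers in the second part with span $O(1)$. By Lemma~\ref{l:dither} and (A3), $t$ periods of that part lower $M_j$ by at least $\gamma t-O(1)$. Since $H$ stays above $\bar H$, we get $t_2=O(1+t_1)$. Every run follows an open period, so there are $O(L/\e)$ closed periods in all.

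To bound the probability of this prescription, read the exploration decisions of open and of closed periods from two independent tapes. This does not change the law of the process. The first $O(L/\e)$ entries of the closed tape are all calm with probability $\e^{O(1)}$. Given that tape, each round meets its prescription on the open tape with conditional probability at least a constant. So a stop is reached with probability $\e^{O(1)}$.

\paragraph{Step 2: Reaching a reduced state.}
Stop (i) is a mutual $\theta_1$-lock.

At stop (ii), $H$ is at most the elapsed time, so $\Gamma=O(H)=O(L/\e)$. Thus $j$'s lead is at least $H\ge L$ and is $O(L/\e)$. Its depth is at most $\Gamma+1=O(\ell_j)$. Step 0 gives a reduced state.

At stop (iii), we apply (F2) for $O(\theta_1L)$ periods while $i$ plays greedily. This gives a reduced state with probability $e^{-O(\theta_1)L^2}$.

A reduced state with $\ell_i\le L$ is ready. Otherwise let $a$ be $i$'s greedy price. We go to Step 3 if $v(a)>\rho_j-2\gamma_1$, and to Step 4 if not. Hard prices always go to Step 4.

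\paragraph{Step 3: A lead at a price that can satisfy the rival.}
Here $a$ is soft, so by (A2) it earns less than $r$ against every best reply.

If $v(a)\ge\rho_j+2\gamma_1$, use (F1) to make a best reply greedy for $j$. It stays greedy in calm periods for as long as $i$ posts $a$.

If instead $|v(a)-\rho_j|<2\gamma_1$, consider $t$ calm periods in which $i$ posts $a$. The entry of a best reply falls by at most $3\gamma_1t$, so $M_j$ falls by at most $O(1)+3\gamma_1t$. Any price that is not a best reply loses at least $\Delta/2$ when posted, and is posted only from the top. Such prices are therefore posted at most $O(1)+6n\gamma_1t/\Delta=O(1)+\gamma t$ times.

In both cases $t$ calm periods lower $\ell_i$ by at least $\gamma t-O(1)$. Continue until $\ell_i\le2$. Now $s_i=O(1)$, and $j$ has depth $O(1)$ and lead $O(L/\e)$. If $\ell_j\le L$, the state is ready. If not, and $j$'s greedy price is hard, then by Lemma~\ref{l:dither} and (A3) a further $O(L/\e)$ calm periods bring $\ell_j$ down to $L$, and the state is ready. If that price is soft, apply Step 0 and go to Step 4.

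\paragraph{Step 4: A lead against a dithering rival.}
The state is reduced and $v(a)\le\rho_j-2\gamma_1$. We may assume $g_i(a^\dagger)>\e^{-2\theta_2}$, since otherwise the state is ready. Then $\ell_i\ge\e^{-2\theta_2}-O(1)$. If $w(a,\rho_j)\ge\rho_i+3\e^{1-\theta_2}$, then $O(1)$ calm periods give a one-sided $\theta_2$-lock.

Otherwise we use rounds again. In each, the first exploration comes within $K$ periods, is made by $i$ alone, and draws $a^\dagger$. Each round has constant probability. We stop once $g_i(a^\dagger)\le\e^{-2\theta_2}$. Until then $a$ stays greedy, because every entry other than $q_i(a)$ is at most $q_i(a^\dagger)+O(1)$. Over $O(L)$ rounds, $s_j$ stays $O(L)$ by (B1) and Lemma~\ref{l:dither}. By the same lemma, a round takes the gap $g=g_i(a^\dagger)$ to at most $(1-\alpha)g+O(\e^{-\theta_2})\le(1-\alpha/2)g$. So $O(L)$ rounds give a ready state.

\paragraph{Step 5: Accounting.}
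From a ready state, Lemma~\ref{l:enter} gives a $\frac12$-lock with probability $e^{-O(\theta_2)L^2}$. Apart from this and from stop (iii), our prescriptions have probability $\e^{O(1)}$. Hence at least one of three bounds holds:
\begin{itemize}
\item a $\theta_1$-lock is reached with probability $\e^{O(1)}$;
\item a $\theta_2$-lock is reached with probability $e^{-O(\theta_1)L^2}$;
\item a $\frac12$-lock is reached with probability $e^{-O(\theta_2)L^2}$.
\end{itemize}
The constants multiplying $\theta_1$ and $\theta_2$ do not depend on them. Choose $\theta_2$ small relative to $\kappa$, and then $\theta_1$ small relative to $\kappa\theta_2^2$. For small $\e$, each bound is then at least $e^{-\kappa\phi^2L^2}$ for the corresponding $\phi$.
\end{proof}

\section{Deferred Proofs from Section~\ref{s:conv}}\label{a:conv}

\subsection{Decaying Exploration}

\begin{proof}[Proof of Theorem~\ref{t:decay}]
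Define $\e$ by $\beta=e^{-c_0L^2/8}$. Then $\e=\beta^{o(1)}$ and $h\le\e^4$. Let $t_0=L/\beta$ and $t_1=3\log(1/\beta)/\beta$, and let $I$ be the interval $[t_0,t_0+\beta^{-1/2}]$. Up to time $t_1$ aspirations move by at most $ht_1=o(1)$. Therefore any lock in this time is mutual, by (A3). Its profits exceed $r$, so it is a $\frac12$-lock with margins at least $7\gamma$.

\emph{Spans are small on $I$.} Up to the end of $I$ we have $\e_t\ge\e/2$. A block of $\lceil\e^{-2}\rceil$ periods fails to be full with probability at most $2ne^{-1/(2n\e)}$, which is less than every power of $\beta$. So with probability $1-o(1)$ all these blocks are full. The initial spans are at most $e^{1/\sqrt\beta}/\alpha$, and more than $\beta^{-0.9}$ blocks precede $I$. Thus both spans are at most $S$ throughout $I$.

\emph{An attempt.} Start from spans at most $S$, and suppose for now that the exploration rate is exactly $\e$. A block of $K$ periods is full with constant probability. So with probability $\e^{O(1)}$, $O(L)$ such blocks bring both spans down to $O(1/\e)$.

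We claim that $O(1/\e)$ further calm periods give a mutual lock or a span at most $1$. Say that $a$ \emph{beats} $b$ if $u(a,b)>r>u(b,a)$. If $a$ beats $b$ and $b$ beats $c$, then $u(b,c)>u(b,a)$, so $c>a$. The relation therefore has no cycle. Choose weights $\lambda(a)\ge1$ with $\lambda(b)\ge\lambda(a)/\gamma$ whenever $a$ beats $b$. While both spans exceed $1$, the floors are fixed. While there is also no mutual lock, the nonnegative quantity
\[
\sum_{i=1}^2\sum_a\lambda(a)\big(q_i(a)-f_i\big)
\]
falls by at least $\gamma$ per period. This proves the claim.

If a span is at most $1$, apply Lemma~\ref{l:escape}. Then ask for one calm block, with $\phi=\frac12$. The whole attempt takes at most $\e^{-3}$ periods. It succeeds with probability at least $\e^{O(1)}e^{-\kappa L^2/4}=\beta^{1/4+o(1)}$. On $I$ we have $|\e_t-\e|\le\sqrt\beta$, so using the true rates changes this probability by at most $2\e^{-3}\sqrt\beta$. The interval $I$ has room for $\beta^{-1/2+o(1)}$ attempts, so one succeeds with probability $1-o(1)$.

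\emph{The lock is permanent.} After the first success, each block fails to be quiet with probability at most $e^{-c_0L^2/4}=\beta^2$. So all blocks up to $t_1$ are quiet with probability $1-o(1)$, and Lemma~\ref{l:lock} preserves both greedy prices until then. With probability $1-O(\beta^2)$ nobody explores after $t_1$. From then on each greedy entry follows $Q\leftarrow Q+\alpha(u-hQ)$ with $hQ<u$. It increases forever, and the prices never change.
\end{proof}

\subsection{Constant Exploration}

\begin{proof}[Proof of Lemma~\ref{l:fall}]
An aspiration above $r+2\zeta$ cannot fall below $r+\zeta$ in one window. So let $\rho_i\in[r+\zeta,r+2\zeta]$. It suffices to show that $M_i(Z)\ge M_i(0)$ with probability at least $1-2e^{-Z/N^4}$. Throughout the window, $|\rho_i-r|\le\gamma$ and $\rho_j\ge r$.

\emph{Large spans are rare.} Call a period \emph{stale} if some span exceeds $S$. Split the window into blocks of $B=\lceil\e^{-2}\rceil$ periods. Let $s$ be the larger span at the start of a block, and let $Y=\log\max(s,S/4)$. A full block does not raise $Y$, and lowers it by at least $\alpha/2$ if $s>S/2$. Any block raises it by at most $\alpha/2$. A block containing a stale period has $s>S/2$. So if $F$ blocks are not full, there are at most $B(2F+O(\log(1/h)))$ stale periods.

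Blocks fail to be full independently, each with probability at most $2ne^{-1/(n\e)}$. By the Chernoff bound, $F\le Z/(3BN^3)$ except with probability $e^{-Z/N^4}$. In that case at most $Z/N^3$ periods are stale.

\emph{A potential with positive drift.} Let $X=\max(f_i,M_i-S)$. It lies in $[M_i-S,M_i]$, falls by at most $1$ per period, and equals $f_i$ in periods that are not stale. Fix a constant $G\ge4/\alpha$ so large that a span above $G$ stays above $1/\alpha$ for $n$ periods, as (B2) allows. Divide time into \emph{trials} of three kinds, according to the state at the start of the trial.

\begin{enumerate}
\item If the period is stale, the trial is that single period.

\item If it is not stale and $s_i>G$, the trial has one period for each price whose gap is at least $s_i/2$. The floor cannot fall, by (B2). With probability at least $(\e/n)^n\ge\e^{n+1}$, seller $i$ draws these prices in turn. By \eqref{e:up}, this raises its floor by at least $1$.

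\item If it is not stale and $s_i\le G$, take $\phi$ from Lemma~\ref{l:escape} and wait at most $\e^{-2}$ periods for a $\phi$-lock. If one is reached, continue for $\tau=\lceil\e^{-5}e^{\kappa\phi^2L^2}\rceil$ periods. Stop early at the end of any block that violates the hypotheses of Lemma~\ref{l:lock}. The aspirations move too little to matter, since $h\tau\le N^{-5}$. Given the lock, no block fails with probability at least $\frac12$, because $\tau e^{-c_0\phi^2L^2}=o(1)$. In all cases $X$ changes by at least $-2S$. With probability at least $\frac12e^{-\kappa\phi^2L^2}$ it changes by at least $\e\tau/2-2S$. The expected change is therefore at least $\e^{-4}/4-2S\ge1$.
\end{enumerate}

Every trial lasts at most $N$ periods. Score it by the change in $X$, capped at $N$, plus $2$ if it is stale. The scores are $O(N)$ in absolute value and have conditional mean at least $\e^{n+1}$. Apply Azuma's inequality and a union bound. Except with probability $e^{-Z/N^4}$, for every $m\ge Z/(2N)$ the first $m$ scores sum to at least $\e^{n+1}m/2$. At least $Z/(2N)$ trials are completed in the window. So outside the two exceptional events,
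\[
X(Z)-X(0)\ge\frac{\e^{n+1}Z}{4N}-\frac{2Z}{N^3}-N\ge S .
\]
Hence $M_i(Z)\ge X(Z)\ge X(0)+S\ge M_i(0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rise}]
Consider a window that is not good, and let $i$ have the lower aspiration. Apply Lemma~\ref{l:enter} with $D=1/(\alpha h)$. Then ask for one calm block, followed by quiet blocks until the window ends, with $\phi=\frac12$. Since $e^{-c_0L^2/4}=N^{-6}$, this has probability at least
\[
\exp\big(-O(L\log(1/h))-2Z/N^6\big).
\]
Aspirations move by at most $\zeta$, so the lock's inequalities persist. By Lemma~\ref{l:lock}, $\rho_i$ rises by $\Omega(\sqrt\e)$. If the lock is mutual then so does $\rho_j$. If it is one-sided then $\rho_j$ stays above $R-4\gamma>r+\zeta$. Thus a good window starts after $O(\e^{-1/2})\le K$ such windows. As $h\le N^{-6}$, their joint probability is at least $e^{-Z/N^5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:const}]
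Take $C=2\kappa$, so that $h\le N^{-6}$.

\emph{Part (a).} Suppose that $V$ of the first $J$ windows are not good. Among them, choose greedily at least $V/K$ that are spaced at least $K$ apart. By Lemma~\ref{l:rise} and the strong law for martingales, there are at least $e^{-Z/N^5}V/K-o(J)$ passages into good windows. By Lemma~\ref{l:fall}, there are at most $4e^{-Z/N^4}J+o(J)$ passages out of them. These two counts differ by at most one. Therefore
\[
\limsup V/J\le4Ke^{Z/N^5-Z/N^4},
\]
which tends to $0$ with $\e$, uniformly in $h\le N^{-6}$. Both aspirations are at least $r$ throughout a good window.

\emph{Part (b).} The case $b=b'$ is trivial. Otherwise drop the seller's index, and let $y=q(b)-q(b')$ and $\Psi=\max(y+1,0)$. By \eqref{e:up}, $\Psi$ changes only in the following cases.
\begin{itemize}
\item If $b$ is posted without exploring, then $y\ge0$, and $\Psi$ changes by exactly $u_t-\rho_t$.
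\item If $b'$ is posted, $\Psi$ rises by at most $1$.
\item If $b$ is drawn by exploration, then $y$ becomes $(1-\alpha)y+\alpha g(b')+u_t-\rho_t$. So $\Psi$ rises by at most $\alpha g(b')+2$.
\end{itemize}
For fixed $\delta$, $\Psi$ is bounded. Summing its changes up to time $T$ gives
\[
\sum_{a_t=b}(\rho_t-u_t)\le\#_T(b')+\sum_{b\text{ drawn}}\big(\alpha g_t(b')+3\big)+o(T).
\]
Given the past, $b$ and $b'$ are equally likely to be drawn. The strong law for martingales therefore gives
\[
\sum_{b\text{ drawn}}\alpha g_t(b')=\sum_{b'\text{ drawn}}\alpha g_t(b')+o(T).
\]
Since $q(b')$ is bounded, \eqref{e:up} shows that the last sum is at most $\sum_{a_t=b'}(\rho_t-u_t)+o(T)\le\#_T(b')+o(T)$. Hence
\[
\sum_{a_t=b}(\rho_t-u_t)\le2\,\#_T(b')+3\e T+o(T).
\]
Now replace $\rho_t$ by $r$, using part (a) with $\eta/2$.
\end{proof}

\section{Deferred Proofs from Section~\ref{s:markets}}\label{a:markets}

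The dynamics and the definition of admissibility are invariant under increasing affine changes of payoffs, with the matching change of tables. We therefore use each market's own units. Note that
\begin{equation}\label{e:sign}
w(a,x)-r\quad\text{has the sign of}\quad\sum_b\frac{u(a,b)-r}{x-u(b,a)} .
\end{equation}

\subsection{The Benchmark Market}

At prices $p,p'$ the profit is $(p-1)e^{8-4p}/(e^{8-4p}+e^{8-4p'}+1)$. The Nash and monopoly prices are $1.472927$ and $1.924981$. The grid has 15 equally spaced prices and extends this interval by $10\%$ at each end. Direct evaluation gives $R=0.33746$ and $r_0=0.313900$. The payoff nearest to $r_0$ is $u(9,9)=0.313886$, and no payoff is within $0.002$ of $0.29$. The following values are accurate to $0.001$.

\begin{center}
\begin{tabular}{lcccccccc}
\toprule
$a$&1&2&3&4&5&6&7&8\\
\midrule
$v(a)$&.204&.220&.236&.253&.270&.287&.304&.321\\
$w(a,0.29)$&.276&.283&.285&.283&.274&.251&&\\
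$w(a,r_0)$&.278&.286&.290&.290&.285&.276&.260&\\
\bottomrule
\end{tabular}
\end{center}

Since $v$ is nondecreasing, the hard prices are $1,\dots,6$ at level $0.29$ and $1,\dots,7$ at level $r_0$. The table gives (A3). Price $4$ gives (A1), because $u(4,7)=0.304$ and $u(4,8)=0.320$. Every price $a\ge7$ earns less than $0.25$ against its best reply, which gives (A2).

For robustness at $r=0.29$ take $a^\circ=4$, for which $w(4,R)=0.294$. The negative terms in \eqref{e:sign} are those with $b\le6$, and they have $u(b,4)>0.24$. The positive terms have $u(b,4)<0.24$. Raising $x$ from $R$ multiplies term $b$ by $(R-u(b,4))/(x-u(b,4))$, which decreases in $u(b,4)$. The negative terms thus shrink at least as much as the positive ones, and the sum stays positive. This proves Theorem~\ref{t:markets}(i).

\subsection{General Logit Markets}

Measure markups and profits in units of the inverse price sensitivity. Then
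\[
u(x,y)=\frac{xe^{-x}}{e^{-x}+e^{-y}+z}
\]
for a constant $z>0$. The first-order conditions show that the Nash markup $x_N$ earns $x_N-1$, and that the monopoly markup $x_M$ satisfies $x_M=2R+1$ and $Rz=e^{-x_M}$. In particular, $x_N<R+1<x_M$.

Let $\psi_r(x)=(x-r)e^{-x}$. It increases up to $x=r+1$ and decreases afterwards, and
\[
u(x,y)-r=\frac{\psi_r(x)-r(e^{-y}+z)}{e^{-x}+e^{-y}+z}.
\]
Joint profit is at least $2R$ exactly when $\psi_{2R}(x)+\psi_{2R}(y)\ge2Rz$, which holds only at $(x_M,x_M)$. Below, asymptotic notation refers to $n\to\infty$ and $r\uparrow R$ jointly, with the market fixed.

\emph{Condition (A1).} Let $a_0$ maximize $\psi_r$ on the grid. Then $u(a_0,y)>r$ for every soft $y$. If $a_0$ were soft, we would have $u(a_0,a_0)>r$. But $a_0\to R+1$ and $u(R+1,R+1)<R$. So $a_0$ is hard.

\emph{Condition (A2).} A violation is a pair at which both sellers earn more than $r$. Such a pair tends to $(x_M,x_M)$. Near that point a seller gains by a small price cut, so on a fine grid neither price is a best reply.

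\emph{Condition (A3).} For hard $x$, the sum in \eqref{e:sign} at aspiration $r$ is at most $\sum_y\nu(y)\omega(y)$, where
\[
\nu(y)=e^{-r-1}-r(e^{-y}+z),\qquad\omega(y)=\frac1{r(e^{-x}+z)-\psi_r(y)} .
\]
Here $\omega$ is positive on the grid, and $\nu$ is increasing. At $r=R$ we have the identity
\[
\int_{R+1}^{x_M}\nu(y)\,dy=R\big(e^{-R-1}-e^{-x_M}\big)-R\big(e^{-R-1}-e^{-x_M}\big)=0 .
\]
So for $r$ near $R$, the zero $\bar y$ of $\nu$ lies in $(r+1,x_M)$ and is bounded away from both ends.

Hardness gives $r(e^{-x}+z)>\psi_r(a_0)=e^{-r-1}-o(1)$. Hence $0<\omega(\bar y)=O(1)$, uniformly in $x$. Because $\psi_r$ decreases beyond $r+1$, every grid point $y\ge r+1$ satisfies $\nu(y)\omega(y)\le\nu(y)\omega(\bar y)$. By the identity, these points contribute at most $o(n)$.

There are $\Omega(n)$ grid points in $[x_N,r+1)$. At each of them, $\nu$ is below a negative constant and $\omega$ is above a positive constant. So the sum is negative. This proves Theorem~\ref{t:markets}(ii).

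\subsection{The Classical Bertrand Market}

Here $R=\frac12$ and $v(a)\le\max(a-1/m,a/2)$, with equality for $a>2/m$. Let $a_r$ be the lowest price above $r$. For large $m$, the hard prices are those up to $a_r$. The price $a_r$ earns more than $r$ against every soft price, which gives (A1). A best reply to a soft price undercuts it and leaves it no profit, which gives (A2).

For $a<r$ we have $w(a,r)\le a<r$. For $a=a_r$, use the weights $r/(r-u(b,a))$. They are all at least $1$. They equal $1$ for $b>a$, and the weight of $b=a$ is $O(1)$. Thus $w(a_r,r)\le r(1-r)+O(1/m)<r$, which gives (A3).

For robustness, let $a^\circ$ be the price nearest to $\frac13$, and let $x\ge\frac12$. The weight $x/(x-u(b,a^\circ))$ equals $1$ for $b>a^\circ$, and is at most $1/(1-2b)$ for $b\le a^\circ$. Hence, uniformly in $x$,
\[
w(a^\circ,x)\ge\frac{\frac13\cdot\frac23}{\frac23+\frac12\log3}-o(1)>0.182 .
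\]
This proves Theorem~\ref{t:markets}(iii).

\subsection{The Corollaries}

Corollary~\ref{c:lock} follows from Theorems~\ref{t:decay} and~\ref{t:markets}, since $(0.3139-0.2229)/(0.3375-0.2229)>0.79$.

For Corollary~\ref{c:bertrand}, take an irrational $r\in(0.18,0.182)$. Move the payoffs into $(0,1)$ by an affine map close enough to the identity. A price $b\le x$ never earns more than $x$. Apply Theorem~\ref{t:const}(b), with tolerance $\eta'$, taking for $b'$ the price posted least often up to time $T$. This gives
\[
(0.18-x)\,\#_T(b)\le2T/n+\eta'T+o(T).
\]
At most $xn$ prices are at most $x$. Summing over them and taking $\eta'$ small completes the proof.

\end{document}
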